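# Laplacian growth as a solvable statistical system: Liouville measure, Gibbs ensemble and fractal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** I compute the Liouville measure of the zero–pole dynamics of two-dimensional Laplacian growth, for any number of singularities. Its dependence on the zeros is a single resultant. For symmetric surfaces this makes the zeros a truncated circular ensemble of random matrix theory, with index $\beta=4$. An image-charge repulsion between the zeros and the unit circle gives a family of exactly solvable Gibbs measures. These are the strong-noise stationary states of a stochastic growth that never forms a cusp. As the number of zeros increases, the surface converges, with or without symmetry, to a random curve whose Hausdorff dimension and multifractal function are found in closed form. For the Liouville measure itself the dimension is $4-2\sqrt2$.

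## 1. Introduction

If the derivative of the conformal map of a surface is rational, Laplacian growth reduces to the motion of finitely many zeros and poles [2]. Blumenfeld [1] proposed to treat these as a Hamiltonian many-body system and to build a statistical theory on it. A repulsive energy would prevent cusps, noise would produce a Gibbs measure, and Gibbs averages would give the fractal dimension and the multifractal function. He integrated one symmetric orbit of zeros and poles. General integrability was left subject to a non-degeneracy condition, and the statistical theory remained a programme.

The deterministic part has since been developed. The constants of motion are known [3, 4]. The growth belongs to the dispersionless Toda hierarchy [5], whose finite-dimensional reductions have a Hamiltonian structure [6]. For polynomial maps of the interior problem, Kuznetsova and Tkachev showed that the Jacobian of the moments is a resultant [7]. That formula is the closest antecedent of Section 2.

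Existing statistical theories use random matrices for the particles filling the growing domain, or for fluctuations of a growth step [8, 9]. A Langevin equation for the rescaled surface was recently proposed as an open direction [10]. To my knowledge, no Gibbs measure on the singularities has been derived from the dynamics and solved.

This paper carries out the programme. The results are the following.

1) The non-degeneracy condition holds at every cusp-free configuration considered below, and the Liouville measure is explicit (Theorem 1).

2) For symmetric surfaces the Gibbs measure factorizes into independent variables (Theorem 2).

3) A Langevin equation for the rescaled surface never reaches a cusp and has an explicit stationary law at every noise level (Theorem 3).

4) For many zeros the surface converges to a fractal curve, whose dimension and multifractal function are computed (Theorems 4 and 5).

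The ensemble that appears is that of Killip and Kozhan [11]. Its Gaussian limit is due to Chhaibi and Najnudel [12] and is known as holomorphic multiplicative chaos [13]. The integral means of the limiting map were found in [14]. What is new here is that Laplacian growth produces this ensemble, together with the stochastic dynamics, the convergence of the curves and their Hausdorff dimensions.

As in [1], the phase space consists of all configurations with singularities inside the unit circle. The surfaces have no cusps, but they may overlap themselves.

## 2. Formulation of the problem and Hamiltonian dynamics

The surface is the image of $|z|=1$ under a map $F$ of $|z|\ge1$ with

$$F'(z)=A\,\frac{p(w)}{q(w)},\qquad w=z^n,\qquad A>0. \tag{2.1}$$

Here $p=\prod_{j=1}^N(w-Z_j)=w^N+p_1w^{N-1}+\dots+p_N$ and $q=\prod_{j=1}^N(w-P_j)$, with $|Z_j|,|P_j|<1$. The integer $n$ is the order of rotational symmetry.

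The case $n=1$ is the general system of [1]. There the surface closes only if the sum rule $\sum Z_j=\sum P_j$ holds, and we take $N\ge2$. Thus $p$ has $N'$ free coefficients, where $N'=N-1$ for $n=1$ and $N'=N$ otherwise. Let $dp$ be Lebesgue measure on them.

Write $F^*(z)=\overline{F(1/\bar z)}$, $p^\#=w^Np^*$, $\Delta(P)=\prod_{i<j}(P_i-P_j)$, and $\langle\cdot\rangle$ for the mean over the unit circle. The resultant of $p$ and $p^\#$ is

$$\mathcal R(p)=\prod_i p^\#(Z_i)=\prod_{i,j}(1-Z_i\bar Z_j).$$

It is positive on the phase space and vanishes when a zero reaches the circle.

For a variation $\delta F$, set $u=\delta F/z$ and

$$L=(F')^*u+F'u^*. \tag{2.2}$$

On the circle, $L=2\,\mathrm{Re}(\delta F\,\overline{zF'})$. If $\pi t$ is the enclosed area, counted with multiplicity, then $\delta t=\langle L\rangle$. Laplacian growth is the equation $L=1$ for $\delta=\partial_t$. Since $\mathrm{Re}(u/F')=L/(2|F'|^2)$, the function $L$ determines $u$. Evaluating at infinity gives

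$$\delta A/A=\big\langle L/(2|F'|^2)\big\rangle. \tag{2.3}$$

We consider two classes.

*Logarithmic class.* The poles are distinct and non-zero. Fix the position of the surface by $F(z)=\int_0^zF'$. With a local choice of roots $a_j=P_j^{1/n}$ and of paths, put

$$R_j=\operatorname*{res}_{z=a_j}F',\qquad T_j=F(1/\bar a_j),\qquad I=(R_1,\dots,R_{N'},T_1,\dots,T_N).$$

For $n=1$ the remaining residue is fixed by $\sum R_j=0$.

*Polynomial class.* All poles are at the origin, so $F=Az(1+\sum_{k=1}^Nc_kw^{-k})$ and $p_k=(1-kn)c_k$. For $n=1$ the coefficient $c_1$ is the position of the surface. Put $I=(m_1,\dots,m_N)$, where

$$m_k=\frac1{2\pi i}\oint F^{-kn}F^*\,dF$$

is taken over a large circle.

**Theorem 1.** *In both classes, $(t,I)$ are local coordinates at every point, and the growth is the flow $\partial/\partial t$. Up to a constant factor, the invariant measure $d\lambda=dt\prod_k d^2I_k$ is*

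$$A^{2N+2N'+1}dA\cdot\mathcal R(p)\,dp\cdot\frac{\prod_jd^2P_j}{\mathcal R(q)\,|\Delta(P)|^2\prod_j|P_j|^4} \tag{2.4}$$

*in the logarithmic class. In the polynomial class it is*

$$2A^{4N+1-nN(N+1)}dA\cdot\mathcal R(p)\prod_kd^2c_k. \tag{2.5}$$

*Proof.* We first compute one determinant. Let $U$ range over polynomials of degree at most $N$ whose coefficient $a$ of $w^N$ is real. Then

$$\big|\det\big(U\mapsto p^\#U+pU^\#\big)\big|=2\mathcal R(p). \tag{2.6}$$

To see this, complexify the map. The unimodular substitution $(U,U^\#)=a(p,p^\#)+(U_0,wU_1)$, with $\deg U_0,\deg U_1<N$, turns the image into

$$p^\#U_0+p\,(2ap^\#+wU_1).$$

The bracket ranges over all polynomials of degree at most $N$, with determinant $2$. What remains is multiplication by $p^\#$ modulo $p$, whose determinant is $\prod p^\#(Z_i)$.

*Logarithmic class.* Vary $A$ and the poles at fixed residues. Then $\delta F$ contains no logarithms and vanishes at $0$, so

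$$u=\delta A+\sum_j\frac{u_j}{w-P_j},\qquad u_j=-\frac{R_j\,\delta P_j}{a_j}.$$

By (2.2), on the circle,

$$L=\delta t+2\,\mathrm{Re}\sum_j\frac{e_j}{w-P_j}$$

for some $e_j$. Since $\bar T_j=F^*(a_j)$ and $(F^*)'=-z^{-2}(F')^*$, the residue of $L$ at $z=a_j$ is

$$R_j\big[u^*(a_j)-(F')^*(a_j)\,\delta a_j/a_j\big]=R_ja_j\,\delta\bar T_j.$$

Hence $e_j=nP_jR_j\,\delta\bar T_j$. In particular, a variation with $\delta I=0$ has $L=\delta t$.

Write $u=U/q$, so that $L=A(p^\#U+pU^\#)/(qq^\#)$. By (2.6), the linear map $(\delta A,u_j)\mapsto(\delta t,e_j)$ has determinant $2A^{2N+1}\mathcal R(p)$ times a function of the poles. For $p=q$ the map is $L=A(u+u^*)$, with determinant $2A^{2N+1}$. That function is therefore $1/\mathcal R(q)$. Substituting for $u_j$ and $e_j$ gives

$$\left|\frac{\partial(t,T)}{\partial(A,P)}\right|=2A^{2N+1}\,\frac{\mathcal R(p)}{\mathcal R(q)}\prod_j n^{-2}|P_j|^{-2-2/n}.$$

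The residues cancel, so this extends by continuity to $R_j=0$.

Finally, $R_j=Ap(P_j)/(na_j^{n-1}q'(P_j))$ is affine in $p$. By the Vandermonde formula, the real Jacobian of $p\mapsto(R_1,\dots,R_{N'})$ is a constant times

$$A^{2N'}|\Delta(P)|^{-2}\prod_j|P_j|^{2/n-2}.$$

For $n=1$ one interpolates $p-q$, of degree at most $N-2$, at $P_1,\dots,P_{N-1}$. The product of the two Jacobians is (2.4), and it never vanishes.

*Polynomial class.* Now $u=U/w^N$ and $L=A(p^\#U+pU^\#)/w^N=\sum_{|j|\le N}L_jw^j$. Integration by parts gives

$$\delta m_k=\frac1{2\pi i}\oint F^{-kn}L\,\frac{dz}z=A^{-kn}L_k+(\text{a combination of the }L_j\text{ with }j>k).$$

Also $\delta t=L_0$, so again $\delta I=0$ gives $L=\delta t$. The three maps $(\delta A,\delta c)\mapsto U\mapsto L\mapsto(\delta t,\delta m)$ have determinants $A^{2N}$, $2A^{2N+1}\mathcal R(p)$ and $A^{-nN(N+1)}$. Their product is (2.5). ∎

Adjoin a cyclic variable $J$ conjugate to $t$, and pair $\mathrm{Re}\,I_k$ with $\mathrm{Im}\,I_k$. The growth then takes locally the separable form sought in [1], with $H=J$ and Liouville measure $dJ\,d\lambda$. The coordinate $t$ is not periodic, so the orbits do not lie on tori.

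In the polynomial class the choice of $\lambda$ is forced by the commuting flows of [5]. Growth driven by multipoles at infinity translates the $m_k$. The phase space is connected, because it contracts under $Z_j\mapsto rZ_j$. Hence, up to a factor, $\lambda$ is the only locally finite measure invariant under these flows and under $\partial/\partial t$.

Both formulas have the same consequence. *Given the size $A$ and the poles, the zeros are distributed according to $\mathcal R(p)\,dp$.*

## 3. A case study: $n$-symmetric growth

Let $n\ge2$, so that there is no sum rule. The example integrated in [1] is $N=1$; here $N$ is arbitrary. The distribution of the zeros does not depend on $A$ or on the poles, and it can be diagonalized.

The Szegő recursion is

$$\Phi_0=1,\qquad\Phi_{j+1}=w\Phi_j-\bar\alpha_j\Phi_j^\#,\qquad \Phi_j^\#=w^j\Phi_j^*. \tag{3.1}$$

It defines a bijection $(\alpha_0,\dots,\alpha_{N-1})\mapsto p=\Phi_N$ from the open unit polydisc onto the monic polynomials of degree $N$ with all zeros in the open disc [15, §1.7]. Put $\rho_j=1-|\alpha_j|^2$. We need three standard identities [11, 15]:

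$$dp=\prod_j\rho_j^{\,j}\,d^2\alpha_j,\qquad \mathcal R(p)=\prod_j\rho_j^{\,j+1},\qquad G:=\langle|p|^{-2}\rangle=\prod_j\rho_j^{-1}. \tag{3.2}$$

For the first, the constant term of $\Phi_{j+1}$ is $-\bar\alpha_j$. Its other coefficients are obtained from those of $\Phi_j$ by a real-linear map with eigenvalues $1\pm|\alpha_j|$, each repeated $j$ times.

For the second, $(\Phi_{j+1},\Phi_{j+1}^\#)$ is a linear transform of $(w\Phi_j,\Phi_j^\#)$ with determinant $\rho_j$. This multiplies the resultant by $\rho_j^{j+1}$. The third identity is the Bernstein–Szegő formula.

It follows that

$$\mathcal R(p)\,dp=\prod_j\rho_j^{\,2j+1}\,d^2\alpha_j.$$

Thus the $\alpha_j$ are independent under the Liouville measure. In the polynomial class, (2.3) shows that $G=d(A^2)/dt$ is the growth rate.

## 4. Introduction of a repulsive energy

A zero is kept away from the circle if it is repelled by its mirror image. The corresponding energy is

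$$E=-\log\mathcal R(p)=-\sum_{i,j}\log(1-Z_i\bar Z_j)=\sum_{k\ge1}\frac1k\Big|\sum_jZ_j^k\Big|^2. \tag{4.1}$$

In the polynomial class this equals $(\pi n)^{-1}\iint_{|z|>1}|F''/F'|^2$, a scale-invariant bending energy. It plays the role of the repulsive potential of [1]. It is not capillary surface tension.

For any $n\ge1$ and $b>-1$, define the Gibbs measure at fixed size and poles by

$$d\mu_\kappa=\mathcal Z^{-1}e^{-bE}\,\mathcal R(p)\,dp=\mathcal Z^{-1}\mathcal R(p)^{\kappa-1}dp,\qquad \kappa=b+2>1. \tag{4.2}$$

The Liouville measure is $\kappa=2$.

**Theorem 2.** *Let $n\ge2$. Then $\mathcal Z=\pi^N/(\kappa^NN!)$. Under $\mu_\kappa$ the $\alpha_j$ are independent, with densities*

$$\frac{\kappa(j+1)}{\pi}\,(1-|\alpha_j|^2)^{\kappa(j+1)-1}. \tag{4.3}$$

*The zeros have joint density*

$$\Big(\frac\kappa\pi\Big)^N\prod_{i<j}|Z_i-Z_j|^2\prod_{i,j}(1-Z_i\bar Z_j)^{\kappa-1}. \tag{4.4}$$

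*The energy has the gamma distribution of shape $N$ and rate $\kappa$. Moreover, $\mathbb P(G\le x)=(1-x^{-\kappa})^N$ for $x\ge1$.*

*For $n=1$, the measure $\mu_\kappa$ is (4.4) conditioned on the sum rule.*

*Proof.* Inserting (3.2) in (4.2) gives (4.3) and $\mathcal Z$. The change of variables $dp=|\Delta(Z)|^2\prod d^2Z_j/N!$ gives (4.4).

The variables $-\log\rho_j$ are independent exponentials of rates $\kappa(j+1)$. Hence $E=-\sum(j+1)\log\rho_j$ is a sum of $N$ independent exponentials of rate $\kappa$. By Rényi's representation, $\log G=-\sum\log\rho_j$ is distributed as the maximum of $N$ such variables.

For $n=1$, (4.2) is the same density restricted to a fixed value of $p_1$. ∎

Formula (4.4) is the truncated circular $\beta$-ensemble with $\beta=2\kappa$ [11]. In particular, under the Liouville measure the zeros have the law of the eigenvalues of a circular symplectic matrix of size $N+1$ with one quaternionic row and column deleted.

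## 5. Effects of noise and the approach to the Gibbs measure

Take the polynomial class with any $n\ge1$. Rescale the surface to $A=1$, and measure time by the logarithm $\tau$ of its original size. The moments of $F/A$ are $A^{kn-2}m_k$, so the rescaled growth is linear:

$$dm_k/d\tau=(kn-2)m_k.$$

Let $M$ be the set of rescaled shapes. For $n=1$ we also confine the position to $|c_1|<1$. Put $\varpi=\mathcal R(p)$ for $n\ge2$ and $\varpi=(1-|c_1|^2)\mathcal R(p)$ for $n=1$. Then $M$ is a bounded connected open subset of $\mathbb C^N$, and $\varpi$ is a polynomial in $c,\bar c$ that vanishes on its boundary.

The Jacobian of the moments at fixed $A$ is the full Jacobian (2.5) multiplied by $dA/dt=G/2$. Hence

$$\prod_kd^2m_k=G\,\mathcal R(p)\prod_kd^2c_k\quad\text{on }M, \tag{5.1}$$

and the $m_k$ are local coordinates on $M$.

We add white noise to the multipole fields, together with the repulsive potential

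$$V=bE+\log G+\varepsilon/\varpi,\qquad\varepsilon>0.$$

The term $\log G$ compensates for using $\tau$ rather than the area as time. The last term is a short-range wall. The Langevin equation is

$$dm_k=\Big[(kn-2)m_k-\sigma_k^2\,\frac{\partial V}{\partial\bar m_k}\Big]d\tau+\sigma_k\,dW_k, \tag{5.2}$$

where the real and imaginary parts of the $W_k$ are independent standard Brownian motions. The coefficient $\sigma_k^2$ of the force is the fluctuation–dissipation relation. For $\sigma=0$, (5.2) is rescaled Laplacian growth.

**Theorem 3.** *Let all $\sigma_k>0$. From every initial shape, the solution of (5.2) almost surely stays in $M$ for all time, so no cusp forms. Its law converges in total variation to*

$$d\pi\propto e^{K}\,e^{-\varepsilon/\varpi}\,\mathcal R(p)^{\kappa-1}\prod_kd^2c_k,\qquad K=\sum_k\frac{(kn-2)|m_k|^2}{\sigma_k^2}. \tag{5.3}$$

*As all $\sigma_k\to\infty$ and $\varepsilon\to0$, the law of $p$ under $\pi$ tends to $\mu_\kappa$ in total variation.*

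*Proof.* Let $\nabla_k$ be the gradient in the $m_k$-plane. The generator of (5.2) is

$$\tfrac12\sum_k\sigma_k^2\big(\nabla_k^2+\nabla_k(K-V)\cdot\nabla_k\big).$$

It is symmetric with respect to $e^{K-V}\prod d^2m_k$, which is (5.3) by (5.1). The moments are polynomials in $c,\bar c$, so $K$ is bounded. Also $\mathcal R\le1$ by (3.2). Thus $\pi$ is finite.

A symmetric diffusion is recurrent, and hence has infinite lifetime, if there are compactly supported cutoffs tending to $1$ whose Dirichlet energies tend to $0$ [16, Theorem 1.6.3 and Lemma 1.6.5]. Take

$$\chi_\delta=\min\{1,(\varpi/\delta-1)_+\}.$$

Since $G\ge1$, the Jacobian (5.1) is at least $\varpi$. Cramer's rule then gives $|\nabla_k\varpi|\le C/\varpi$. The gradient of $\chi_\delta$ is supported where $\delta\le\varpi\le2\delta$, so

$$\int\sum_k\sigma_k^2|\nabla_k\chi_\delta|^2\,d\pi\le C\delta^{-4}e^{-\varepsilon/2\delta}\longrightarrow0.$$

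The survival probability is continuous in the starting point, by parabolic regularity. The lifetime is therefore infinite from every point, and $\pi$ is invariant.

The diffusion is elliptic and $M$ is connected, so its transition densities are positive. Doob's theorem [17] gives convergence to $\pi$ in total variation. The last assertion follows from (5.3) by dominated convergence. ∎

## 6. The asymptotic morphology

Fix $n\ge1$ and $\kappa>1$. Let $F_N=z+O(1/z)$ be the centred polynomial map sampled from $\mu_\kappa$. With independent standard complex Gaussians $\xi_k$, put

$$X(v)=\frac1{\sqrt\kappa}\sum_k\frac{\xi_k}{\sqrt k}\,v^k,\qquad|v|<1. \tag{6.1}$$

The sum starts at $k=1$ for $n\ge2$ and at $k=2$ for $n=1$.

**Theorem 4.** *As $N\to\infty$, $F_N$ converges in law, uniformly on $|z|\ge1$, to the map $F=z+O(1/z)$ with $F'(z)=e^{X(z^{-n})}$.*

*Proof.* The law of $p$ is invariant under complex conjugation, so $F_N'(z)$ has the law of $\Phi_N^\#(z^{-n})$. Choose $\gamma\in(\kappa^{-1/2},1)$ and use the norm

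$$\|\Phi\|=\sup_{|v|<1}(1-|v|)^\gamma|\Phi(v)|.$$

Since $\gamma<1$, convergence of the derivatives in this norm implies uniform convergence of the maps.

*The case $n\ge2$.* For an infinite independent sequence with densities (4.3), $\Phi_N^\#$ converges almost surely and locally uniformly to $e^X$, with $X$ distributed as in (6.1) [12, Proposition 3.1]. We need a bound up to the boundary.

Put $B_j=v\Phi_j(v)/\Phi_j^\#(v)$. Then $|B_j|\le|v|$, and (3.1) gives

$$\log|\Phi_N^\#(v)|=\sum_{j<N}\log|1-\alpha_jB_j|,\qquad B_{j+1}=v\,\frac{B_j-\bar\alpha_j}{1-\alpha_jB_j}.$$

The sum is a martingale, because $\alpha_j$ has uniform phase. Averaging the recursion over that phase gives

$$\mathbb E|B_{j+1}|^2\le|v|^2\big(\mathbb E|B_j|^2+\mathbb E|\alpha_j|^2\big).$$

As $\mathbb E|\alpha_j|^2=O(1/j)$, we get $\mathbb E|B_j|^2=O(1/j)$ for fixed $v$. The martingale is therefore bounded in $L^2$ and is closed by $\mathrm{Re}\,X(v)$.

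With $s=2\sqrt\kappa$, the inequalities of Jensen and Doob give

$$\mathbb E\sup_N|\Phi_N^\#(v)|^s\le C\,\mathbb E e^{s\,\mathrm{Re}X(v)}=C(1-|v|^2)^{-1}.$$

Integrate this over the disc against $(1-|v|)^\epsilon$ and use the sub-mean-value property. Almost surely,

$$\sup_N|\Phi_N^\#(v)|\le C(1-|v|)^{-(2+\epsilon)/s}$$

with a random constant $C$. For small $\epsilon$ the exponent is less than $\gamma$. Hence $\Phi_N^\#\to e^X$ in norm.

*The case $n=1$.* We must condition on $p_1=0$. By (3.1),

$$\bar p_1=-\alpha_0+\alpha_1\bar\alpha_0+\sum_{j=2}^{N-1}\alpha_j\bar\alpha_{j-1}.$$

This is an invertible real-affine function of $\alpha_0$, with Jacobian $\rho_1$. Let $\alpha_0(c)$ solve $\bar p_1=c$. Let $g_0$ be the density of $\alpha_0$, extended by zero; it is bounded and continuous because $\kappa>1$. For a bounded continuous functional $\Psi$, define

$$\mathcal I_N(\Psi,c)=\mathbb E\Big[\Psi\big(\Phi_N^\#|_{\alpha_0=\alpha_0(c)}\big)\,g_0(\alpha_0(c))/\rho_1\Big].$$

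The expectation of $\Psi$ given $\bar p_1=c$ is $\mathcal I_N(\Psi,c)/\mathcal I_N(1,c)$.

The polynomial $\Phi_N^\#$ is real-affine in $\alpha_0$. Its convergence for almost every $\alpha_0$ therefore holds for all $\alpha_0$, locally uniformly. Moreover, $\alpha_0(c)$ converges as $N\to\infty$, and $\mathbb E\rho_1^{-1}<\infty$. By dominated convergence, $\mathcal I_N$ tends to a limit $\mathcal I_\infty$ that is continuous in $c$.

This limit disintegrates the unconditioned Gaussian law with respect to the first Taylor coefficient. The explicit Gaussian disintegration is also continuous in $c$, and has positive density. The two therefore agree at $c=0$, where the conditioning simply removes $\xi_1$. ∎

The same limit holds in the logarithmic class with, for example, $q=w^N-2^{-N}$. This only divides $F_N'$ by $1-(v/2)^N$.

Let $\mathcal T_a$ be the set of points of the unit circle at which, radially,

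$$|F'(z)|=(|z|-1)^{-a+o(1)}.$$

At such a point a growth probability $\delta$ corresponds to the length $\delta|F'|\approx\delta^{1-a}$. The usual singularity exponent is thus $\alpha=1/(1-a)$.

**Theorem 5.** *For each $|a|<\kappa^{-1/2}$, almost surely,*

$$f(\alpha):=\dim_HF(\mathcal T_a)=\frac{1-\kappa a^2}{1-a}=\alpha-\kappa\,\frac{(\alpha-1)^2}{\alpha}. \tag{6.2}$$

*The whole surface almost surely has Hausdorff dimension*

$$D=2\kappa-2\sqrt{\kappa(\kappa-1)}. \tag{6.3}$$

Formulas of this type were proved for multiplicative cascades in [18]. Since $F$ need not be injective, the lower bound cannot be read off from the integral means. It is obtained below by a transversality argument.

*Proof.* We work locally near the circle in the variable $v=z^{-n}$, in which $dF/dv=-n^{-1}v^{-1-1/n}e^{X(v)}$.

The variance of $(1-|v|)X'(v)$ is bounded. Hence $\exp(c(1-|v|)^2|X'|^2)$ is almost surely integrable over the disc for small $c>0$. The sub-mean-value property gives, almost surely,

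$$(1-|v|)\,|X'(v)|\le C\Big(1+\log\frac1{1-|v|}\Big)^{1/2}. \tag{6.4}$$

Consequently, the limit defining $\mathcal T_a$ can be tested on dyadic radii, and it holds non-tangentially.

*Upper bounds.* For $|x|=1$ put

$$a_j(x)=\frac{\mathrm{Re}\,X((1-2^{-j})x)}{j\log2}.$$

The Gaussian tail bound is $\mathbb P(|a_j(x)|\ge a)\le2\cdot2^{-j\kappa a^2}$. Apply Markov's inequality and Borel–Cantelli for rational $a\ge0$ and $\epsilon>0$. For large $j$, at most $2^{j(1-\kappa a^2+\epsilon)}$ of $2^j$ equally spaced grid points have $|a_j|\ge a$. By (6.4), $\bar a(x)=\limsup a_j(x)$ therefore lies in $[-\kappa^{-1/2},\kappa^{-1/2}]$ for every $x$.

Suppose $|\bar a(x)-a|\le\epsilon$. For infinitely many $j$, the grid point $x_j$ nearest to $x$ satisfies $|a_j(x_j)-a|\le2\epsilon$. Integrating $dF/dv$ shows that, for large such $j$, the point $F(x)$ is within $C2^{-j(1-a-3\epsilon)}$ of $F((1-2^{-j})x_j)$.

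The image of the set of these $x$ thus has dimension at most $(1-\kappa a^2)/(1-a)+O(\epsilon)$. This is the upper bound in (6.2). Finitely many such sets cover the circle, so $D$ is at most the maximum of (6.2). The maximum is attained at $a=1-\sqrt{1-1/\kappa}$ and equals (6.3). It remains to prove the lower bound in (6.2).

*Lower bound, step 1: separating a small perturbation.* For $\kappa a^2<1$, the multiplicative chaos measure of $2\kappa a\,\mathrm{Re}X$ on the circle is almost surely non-zero. It gives no mass to sets of dimension less than $1-\kappa a^2$ [19].

Rooting this measure at $x$ shifts $\mathrm{Re}X(rx)$ by $a\log\frac1{1-r}+O(1)$. The tail bound and (6.4) then show that the measure is carried by $\mathcal T_a$. Hence $\dim_H\mathcal T_a\ge1-\kappa a^2$.

Fix a small $\eta>0$. Realize $X$ as a sum $X_0+Y$ of independent Gaussian series, with

$$Y=(2\kappa)^{-1/2}\sum_{k\ge2}k^{-(1+\eta)/2}\,\xi'_k\,v^k.$$

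Almost surely the Hölder norm $\|Y\|_*$ of order $\eta/3$ on the closed disc is finite [20]. Thus $\mathcal T_a$ depends only on $X_0$. Condition on $X_0$ and write $dF/dv=ge^Y$, where $g$ is now a fixed function.

Fix $\epsilon\ll\eta$ and $\Lambda<\infty$. Decomposing $\mathcal T_a$ into countably many Borel pieces, we find a piece $\mathcal S$ of arbitrarily small diameter and of dimension greater than $1-\kappa a^2-\eta$, such that

$$(1-|v|)^{-a+\epsilon}\le|g(v)|\le(1-|v|)^{-a-\epsilon}. \tag{6.5}$$

These bounds hold uniformly near each point of $\mathcal S$, in a Stolz angle of fixed wide aperture.

We claim that for $x,y\in\mathcal S$, $\delta=|x-y|$ and all $r>0$,

$$\mathbb P\big(|F(x)-F(y)|\le r,\ \|Y\|_*\le\Lambda\big)\le C\,\big(r/\delta^{1-a+\eta}\big)^2. \tag{6.6}$$

*Step 2: a direction that separates $F(x)$ from $F(y)$.* Let $v_0$ be the point nearest the origin on the hyperbolic geodesic from $x$ to $y$. Let $\varphi$ be the automorphism of the disc sending $x,v_0,y$ to $-1,0,1$. Let $\ell_\pm$ be the preimages of the broken lines from $-1$ through $\pm i/2$ to $1$.

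These paths lie in the Stolz angles at $x$ and $y$, and $1-|v_0|\asymp|\varphi'(v_0)|^{-1}\asymp\delta$. By (6.5),

$$\int_{\ell_\pm}|g|\,|dv|\le C\delta^{1-a-\epsilon},\qquad \Big|\Big(\int_{\ell_-}-\int_{\ell_+}\Big)g\,\frac{1+\varphi}{\varphi}\,dv\Big|=\frac{2\pi|g(v_0)|}{|\varphi'(v_0)|}\ge c\,\delta^{1-a+\epsilon}.$$

On each broken line the function $1/\zeta$ can be approximated by polynomials at a geometric rate in the degree, by the Bernstein–Walsh theorem [21]. Choose approximants $Q_\pm$ with error at most $\delta^{3\epsilon}$ and degree $O(\epsilon\log\frac1\delta)$. By the Bernstein–Walsh inequality, they and their derivatives are bounded on the unit disc by $\delta^{-C\epsilon}$. Here and below, the constants $C$ in exponents are absolute.

Replace $1/\varphi$ by $Q_\pm(\varphi)$ on $\ell_\pm$, and then move $\ell_-$ to $\ell_+$ by Cauchy's theorem. The function

$$\psi=(1+\varphi)\,\big(Q_-(\varphi)-Q_+(\varphi)\big)$$

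then satisfies $\psi(x)=0$, and $\Omega_*=\int_{\ell_+}g\psi\,dv$ satisfies

$$|\Omega_*|\ge c\,\delta^{1-a+\epsilon}. \tag{6.7}$$

Let $\psi_k$ be the Taylor coefficients of $\psi$. Conformal invariance of the Dirichlet integral gives $\sum k|\psi_k|^2\le\delta^{-C\epsilon}$. Since $\langle|\varphi'|^2\rangle\le C/\delta$, we also have $\sum k^2|\psi_k|^2\le\delta^{-1-C\epsilon}$. By Hölder's inequality, the function $h=\psi-\psi_0-\psi_1v$ has squared Cameron–Martin norm

$$2\kappa\sum_{k\ge2}k^{1+\eta}|\psi_k|^2\le C\delta^{-\eta-C\epsilon}$$

with respect to $Y$. We can therefore write $Y=Y^\perp+\zeta h$, where $\zeta$ is a complex Gaussian independent of $Y^\perp$ with density at most $C\delta^{-\eta-C\epsilon}$.

*Step 3: the small-ball estimate.* Fix $Y^\perp$ and put

$$\Omega(\zeta)=e^{-Y(x)}\big(F(y)-F(x)\big)=\int_{\ell_+}g\,e^{Y-Y(x)}\,dv.$$

The set of $\zeta$ for which $\|Y\|_*\le\Lambda$ is convex. On this set, $e^{Y-Y(x)}=1+O(\delta^{\eta/3})$ along $\ell_+$. Along the same path, $h-h(x)=\psi+O(\delta^{1-C\epsilon})$. Hence

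$$\Omega'(\zeta)=\int_{\ell_+}g\,(h-h(x))\,e^{Y-Y(x)}\,dv=\Omega_*+O\big(\delta^{1-a+\eta/3-C\epsilon}\big).$$

By (6.7), the error is at most $|\Omega_*|/2$ when $\epsilon\ll\eta$ and the diameter of $\mathcal S$ is small. Convexity then gives

$$|\Omega(\zeta)-\Omega(\zeta')|\ge\tfrac12|\Omega_*|\,|\zeta-\zeta'|.$$

The part of this convex set on which $|\Omega|\le e^\Lambda r$ thus has area at most $Cr^2/|\Omega_*|^2$. Multiplying by the density bound for $\zeta$ proves (6.6).

*Step 4: the energy estimate.* Put $s=(1-\kappa a^2-\eta)/(1-a+\eta)$, so that $s<D<2$ with $D$ given by (6.3). Integrating (6.6) gives

$$\mathbb E\big[|F(x)-F(y)|^{-s};\ \|Y\|_*\le\Lambda\big]\le C\,|x-y|^{-(1-\kappa a^2-\eta)}.$$

By Frostman's lemma, $\mathcal S$ carries a probability measure of finite $(1-\kappa a^2-\eta)$-energy. Its image under $F$ has finite $s$-energy almost surely on $\{\|Y\|_*\le\Lambda\}$. Hence $\dim_HF(\mathcal T_a)\ge s$ on that event. Letting $\Lambda\to\infty$ and then $\eta\to0$ completes the proof. ∎

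## 7. Discussion and concluding remarks

The results connect the equation of motion to the morphology. The constants of motion give the Liouville measure, the repulsion gives a Gibbs measure, and noise drives the surface to it. The Gibbs measure then determines the fractal geometry.

For the Liouville measure there is no adjustable parameter:

$$f(\alpha)=4-\alpha-\frac2\alpha,\qquad D=4-2\sqrt2\approx1.17.$$

Stronger repulsion smooths the surface, and $D\to1$ as $\kappa\to\infty$. At the other end, $D\to2$ as $\kappa\to1$. For every $\kappa$ one has $f(1)=f'(1)=1$, as for the harmonic measure of a simply connected domain.

The scope of these results is limited in three ways.

i) The surfaces are not required to be simple. The Gaussian map at $\kappa=1$ is known not to be injective [14], and the same should be expected for all $\kappa$. Theorem 1 applies unchanged to the open set of simple surfaces, but the Gibbs measure conditioned on that set is not solved here.

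ii) The measure $\mu_\kappa$ is reached by taking long times and then strong noise, at fixed $N$. It is not stationary for the noiseless rescaled flow. No claim is made that (6.3) gives the dimension of diffusion-limited aggregation.

iii) In the logarithmic class the pole factor in (2.4) has infinite mass, so the statistics are conditional on the poles.

The explicit law (5.3) holds at every noise level. A natural next question is its large-$N$ behaviour at weak noise, where the growth term $K$ competes with the repulsion.
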